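\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\OP}{\mathcal{O}_{\PP}}
\newcommand{\oP}{o_{\PP}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\argmax}{arg\,max}

\title{On the exact sparsity conditions for asymptotically optimal\\ confidence intervals in high-dimensional regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a single regression coefficient can be estimated efficiently from $n$ observations on $p\ge n$ covariables with unknown covariance. Let $s_0$ bound the sparsity of the regression vector, let $s_j$ bound that of the relevant column of the precision matrix, and put $L=\log(ep/n)$. An estimator that is uniformly asymptotically linear with the usual influence function exists if and only if $(s_0\wedge s_j)L=o(\sqrt n)$ and $(s_0\vee s_j)L=o(n)$. Earlier sufficient conditions have $\log p$ in place of $L$. For $p\asymp n$ the logarithm disappears, which is new even for Gaussian designs. Our estimator runs in polynomial time and allows general sub-Gaussian designs, heteroscedasticity and misspecification. For Gaussian errors we also obtain simultaneous inference on all coefficients when $s_0=o(\sqrt n/L)$.
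\end{abstract}

\section{Introduction}

The desparsified lasso \cite{ZZ14,GBRD14,JM14} has become the standard route to confidence intervals for individual coefficients when there are more variables than observations. Its guarantees depend on the sparsity $s_0$ of the regression vector $\beta^0$ and on the sparsity $s_j$ of the $j$th column of the precision matrix $\Theta=\Sigma^{-1}$. The main theorem of van de Geer, B\"uhlmann, Ritov and Dezeure \cite[Theorem 2.2]{GBRD14} gives asymptotic normality with the efficient variance when
\[
s_0=o(\sqrt n/\log p),\qquad \max_j s_j=o(n/\log p).
\]
For a single coefficient and Gaussian design, Bellec and Zhang \cite{BZ22}, improving on \cite{JM18}, showed that the two sparsities may exchange their roles. It suffices that
\begin{equation}\label{old}
(s_0\wedge s_j)\log p=o(\sqrt n),\qquad (s_0\vee s_j)\log p=o(n).
\end{equation}

Two questions remain. First, the lower bounds matching the first condition in \eqref{old} assume a sparsity of at most $p^{\gamma}$ with $\gamma<1/2$ \cite{CG17,JM18}. They do not reach the threshold when $p=n^{1+o(1)}$, for instance when $p=2n$. Second, the proof in \cite{BZ22} rests on Gaussian interpolation, and does not tell whether efficiency in this range survives for general designs.

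We answer both. With $L=\log(ep/n)$, the exact conditions for every $p\ge n$ are
\begin{equation}\label{new}
(s_0\wedge s_j)L=o(\sqrt n),\qquad (s_0\vee s_j)L=o(n).
\end{equation}
They are sufficient for sub-Gaussian data, with no assumption on any conditional mean. They are necessary already for Gaussian data. Thus \eqref{old} is not sharp when $p=n^{1+o(1)}$. If $p\asymp n$, it is enough that one sparsity is $o(\sqrt n)$ and the other is $o(n)$. If $p\ge n^{1+c}$, then \eqref{old} and \eqref{new} coincide, and the gain is that neither a Gaussian design nor a correct linear model is needed. The estimator is a modification of the desparsified lasso. We do not claim these results for the original one.

\subsection{Related work}

The closest result is that of \cite{BZ22}, stated above. In \cite{JM14} the sparsity assumption on $\Theta$ is removed, at the price of the efficiency statement, and $s_0=o(\sqrt n/\log p)$ is kept. Gaussian designs with dense $\beta^0$ are treated in \cite{BFZ22}. The recent study \cite{XH26} of general linear functionals again works with the threshold $\sqrt n/\log p$ and with sparsity at most $p^\gamma$, $\gamma<1/2$.

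For non-Gaussian designs, conditions on only the sparser of two nuisance vectors appear in \cite{BWZ19} for treatment effects, and in \cite{BCNZ} for approximately sparse classes, which do not contain the exactly sparse ones. Liu, Wang and Wang \cite{LWW} obtain $\sqrt n$-consistency and asymptotic normality when one of two conditional means is correctly specified with sparsity $o(\sqrt n/\log p)$. The other may be arbitrary and need not be identified in advance; efficiency is left open there. When $\beta^0$ is only a best linear predictor, the results of \cite{BG15} and \cite{LT25} require both vectors to be sparse, the latter through $(s_0\vee\sqrt{s_0s_j})\log p=o(\sqrt n)$. The triple lasso \cite{CST26} applies a second-order correction on a selected set of variables, and extends the range of validity when the selection is consistent. We need no such selection property.

Several of our tools are borrowed. The sequential step is dual averaging \cite{Nes09}, used to keep a vector of cumulative scores in a box as in approachability \cite{Bla56} and defensive forecasting \cite{VTS05}. Barriers for this purpose, and the scale $\sqrt{n\log(ep/n)}$, are familiar from discrepancy theory \cite{Spe85,BS20}. Predictable weights were used for debiasing in \cite{DMST18}, and trading variance for bias in nuisance estimators is the theme of \cite{NR18}. The screening step resembles stagewise greedy selection \cite{DTDS12}, combined with the median-of-means device. Our first lower bound follows the construction in \cite{CG17}, calibrated as for sparse quadratic functionals \cite{CCT17}. The new ingredients are the graded screening bound of Lemma \ref{lem:screen} and the matching balancing bound of Lemma \ref{lem:bal}.

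\subsection{Organization of the paper}

Section \ref{sec:method} describes the estimator. Section \ref{sec:single} contains the result for one coefficient and Section \ref{sec:simul} the simultaneous result. Necessity of \eqref{new} is the subject of Section \ref{sec:opt}, and the assumptions are discussed in Section \ref{sec:disc}. All proofs are in Section \ref{sec:proofs}.

\section{High-dimensional linear models}

We observe i.i.d.\ copies $(x_t,y_t)$, $t=1,\dots,n$, of $(x,y)\in\R^p\times\R$, where $p\ge n$. Put
\[
\Sigma:=\EE xx^T,\qquad \Theta:=\Sigma^{-1},\qquad \beta^0:=\Theta\,\EE xy,\qquad \eps:=y-x^T\beta^0 .
\]
Then $y=x^T\beta^0+\eps$ and $\EE x\eps=0$. Let $e_j$ be the $j$th unit vector and $\Theta_j:=\Theta e_j$. We write $\|\xi\|_{\psi_r}:=\inf\{u>0:\EE\exp(|\xi/u|^r)\le2\}$ and make the following assumption, with a fixed constant $K\ge2$.
\begin{itemize}
\item[(A1)] The eigenvalues of $\Sigma$ lie in $[1/K,K]$. Moreover, $\|\eps\|_{\psi_2}\le K$ and $\|v^Tx\|_{\psi_2}\le K\|v\|_2$ for all $v\in\R^p$.
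\end{itemize}
Fix $j$. For integers $1\le s_0,s_j<p$, let $\mathcal P(s_0,s_j)$ be the set of laws satisfying (A1) and
\[
\|\beta^0\|_0\le s_0,\qquad |\{k\ne j:\Theta_{j,k}\neq0\}|\le s_j .
\]
Everything except $K$ may depend on $n$. Statements with $\oP$ and $\OP$ hold along every sequence of laws in the class, that is, uniformly.

Our goal is an estimator with
\begin{equation}\label{lin}
\sqrt n(\hat b_j-\beta^0_j)=\frac1{\sqrt n}\sum_{t=1}^n\Theta_j^Tx_t\eps_t+\oP(1).
\end{equation}
If $\eps\sim\cN(0,\sigma_\eps^2)$ is independent of $x$, the leading term has variance $\sigma_\eps^2\Theta_{j,j}$, the information bound considered in \cite{GBRD14}.

\subsection{The method: Screening and balancing}\label{sec:method}

The vectors $\beta^0$ and $\Theta_j$ have the respective scores
\[
g^\beta_t(d):=x_t(y_t-x_t^Td),\qquad g^\theta_t(d):=e_j-x_tx_t^Td,\qquad d\in\R^p .
\]
If $s_0\le s_j$, let $(a,g)=(\beta^0,g^\beta)$ and $(a',g')=(\Theta_j,g^\theta)$. Otherwise exchange the two pairs. Thus $a$ is the sparser vector, and we put $s:=s_0\wedge s_j$. In both cases
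\begin{equation}\label{score}
\EE g_t(d)=\Sigma(a-d),\qquad \|v^Tg_t(d)\|_{\psi_1}\le C(1+\|d-a\|_2)\|v\|_2 ,
\end{equation}
and likewise for $(a',g')$. Constants $c,C>0$ depend only on $K$.

The bias of a one-step estimator is the inner product of the error $\hat a-a$ with an average of the scores $g'_t$. If the $k$th coordinate of this average is at most $w_k$ in absolute value, the bias is at most $\|\hat a-a\|_w$, where
\[
\|h\|_w:=\sum_{k=1}^pw_k|h_k| .
\]
The usual choice $w_k\asymp\sqrt{\log(p)/n}$ leads to $s\log(p)/n$. We will impose smaller tolerances $w_k$, and make them smallest on the coordinates where $\hat a$ is likely to be most in error.

There is one tuning parameter $\rho=\rho_n$, which has to satisfy
\begin{equation}\label{rho}
1/\log n\le\rho\to0,\qquad sL=o(\rho^2\sqrt n),\qquad (s_0\vee s_j)L=o(\rho^2n).
\end{equation}
Under \eqref{new} one may take the largest of $1/\log n$, $(sL/\sqrt n)^{1/4}$ and $((s_0\vee s_j)L/n)^{1/4}$. Set
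\[
\bar L:=L/\rho,\qquad \bar w:=\sqrt{\bar L/n},\qquad n_0:=\lceil\rho n\rceil,\qquad N:=n-2n_0 .
\]
The observations $t\le N$ form the main sample. The others form two auxiliary samples of size $n_0$.

\subsubsection{The initial lasso}

Let $\hat\Sigma_0$ and $\bar g(0)$ be the averages of $x_tx_t^T$ and $g_t(0)$ over the first auxiliary sample. Define
\begin{equation}\label{lasso}
\tilde a:=\argmin_{d\in\R^p}\bigl(d^T\hat\Sigma_0d-2\bar g(0)^Td+2\lambda\|d\|_1\bigr),\qquad \lambda:=\sqrt{\log(p)/(\rho n_0)},
\end{equation}
with $\tilde a:=0$ if there is no minimizer. For $a=\beta^0$ this is the ordinary lasso, and for $a=\Theta_j$ it is the analogue of nodewise regression used in \cite{CNS22}. Let $\hat a$ retain the $\lfloor\sqrt n\rfloor$ entries of $\tilde a$ that are largest in absolute value. Let $\hat a'$ be given by \eqref{lasso} with $g'$ in place of $g$ and with the penalty level $\sqrt{\bar L/n_0}$. We write $\hat\beta$ and $\hat\theta$ for the estimators of $\beta^0$ and $\Theta_j$ among $\hat a$ and $\hat a'$.

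\subsubsection{Screening}\label{sec:screen}

If $p>n^2$, put $w_k:=\bar w$ for all $k$. Suppose now that $p\le n^2$. Let
\[
q:=1-\frac1{2K^2},\qquad R:=\Bigl\lceil\frac{\log\log n}{\log(1/q)}\Bigr\rceil,
\]
and for $l=0,\dots,R$ let
\[
\gamma_l:=q^{R-l},\qquad \nu_l:=\rho^3n\gamma_l/L,\qquad m_l:=\lceil\rho\nu_l\gamma_l^2\rceil .
\]
Let $r_l$ be the smallest odd integer that is at least $\bar L/\sqrt{\gamma_l}$.

We build sets $A_0\subseteq\dots\subseteq A_R$, starting from the support $A_0$ of $\hat a$. Write $\Pi_i$ for the coordinate projection on $A_i$. A \emph{run} at stage $l\ge1$ takes fresh batches of sizes $\lceil\nu_1\rceil,\dots,\lceil\nu_l\rceil$ from the second auxiliary sample. With $\bar g_i$ the average score over the $i$th batch, it computes
\begin{equation}\label{run}
a_0:=\hat a,\qquad a_i:=a_{i-1}+K^{-1}\Pi_i\,\bar g_i(a_{i-1}),\quad i=1,\dots,l-1,
\end{equation}
and returns $\bar g_l(a_{l-1})$. Stage $l$ performs $r_l$ runs and takes the coordinatewise median $\hat v$ of their results. The set $A_l$ is the union of $A_{l-1}$ and the $m_l$ indices with the largest $|\hat v_k|$.

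Altogether the stages use at most $C\sum_lr_l\nu_l\le C\rho^2n$ observations, which is less than $n_0$ for large $n$. Finally, let $l(k)$ be the first $l$ with $k\in A_l$, or $R$ if there is none, and put
\[
w_k:=\bar w\gamma_{l(k)} .
\]

\subsubsection{Sequential balancing}

Put $B_k:=nw_k$, and define the convex penalty
\[
J(d):=\sum_{k=1}^pJ_k(d_k),\qquad J_k(u):=2B_k|u|-\rho^{-1}\log(1+\rho B_k|u|).
\]
For $G\in\R^p$ let
\[
d(G):=\argmax_{\|d\|_2\le1}\bigl(d^TG-J(d)\bigr).
\]
Starting from $G_0:=0$, pass once through the main sample:
\begin{equation}\label{rec}
d_t:=d(G_{t-1}),\qquad G_t:=G_{t-1}+g'_t(\hat a'+d_t),\qquad t=1,\dots,N .
\end{equation}
Let $T$ be the last $t\in\{0,\dots,N\}$ for which $|G_{t,k}|\le2B_k$ for all $k$. Put $(\beta_t,\theta_t):=(\hat\beta,\hat\theta+d_t)$ if $a=\beta^0$, and $(\beta_t,\theta_t):=(\hat\beta+d_t,\hat\theta)$ otherwise. The estimator is
\begin{equation}\label{est}
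\hat b_j:=\frac1T\sum_{t=1}^T\bigl(\beta_{t,j}+\theta_t^Tx_t(y_t-x_t^T\beta_t)\bigr),
\end{equation}
with $\hat b_j:=0$ if $T=0$. It consists of polynomially many convex programs and elementary operations. Note that $d_t$ does not depend on the $t$th observation. This property takes the place of Gaussianity.

\subsection{Theoretical result for a single coefficient}\label{sec:single}

\begin{theo}\label{th:main}
Assume \eqref{new} and choose $\rho$ as in \eqref{rho}. Then the estimator \eqref{est} satisfies, uniformly over $\mathcal P(s_0,s_j)$,
\[
\sqrt n(\hat b_j-\beta^0_j)=\frac1{\sqrt n}\sum_{t=1}^n\Theta_j^Tx_t\eps_t+\oP(1).
\]
\end{theo}
A proof is given in Section \ref{sec:pfmain}.

The theorem yields honest confidence intervals. Let
\[
\sigma_j^2:=\EE(\Theta_j^Tx\eps)^2,\qquad \hat\sigma_j^2:=\frac1N\sum_{t=1}^N(\hat\theta^Tx_t)^2(y_t-x_t^T\hat\beta)^2 ,
\]
and let $\Phi$ be the standard normal distribution function.

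\begin{corr}\label{cor:ci}
Under the conditions of Theorem \ref{th:main}, for every fixed $\sigma_*>0$,
\[
\sup_{P\in\mathcal P(s_0,s_j):\,\sigma_j\ge\sigma_*}\ \sup_{z\in\R}\ \Bigl|\PP\bigl[\sqrt n(\hat b_j-\beta_j^0)/\hat\sigma_j\le z\bigr]-\Phi(z)\Bigr|\to0 .
\]
\end{corr}

\begin{remark}
The proofs use no property of $e_j$ other than $\|e_j\|_2=1$. They apply unchanged to a contrast $\xi^T\beta^0$ with $\|\xi\|_2=1$ and $\|\Theta\xi\|_0\le s_j+1$.
\end{remark}

\subsection{Simultaneous inference}\label{sec:simul}

When $\beta^0$ is very sparse and the errors are independent of the design, the sequential step can be replaced by a weighted form of the program in \cite{JM14}. This gives a direct counterpart of \cite[Theorem 2.2]{GBRD14}.

Compute $\hat\beta$ and $w$ as above with $a=\beta^0$; they do not depend on $j$. Let $\bx=[X_1,\dots,X_p]$ and $Y$ be the design matrix and response vector of the main sample. For each $j$ define
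\begin{equation}\label{prog}
z_j:=\argmin\bigl\{\|z\|_2^2:\ z\in\R^N,\ |X_k^Tz/N-1\{k=j\}|\le w_k\text{ for all }k\bigr\},
\end{equation}
with $z_j:=0$ if the program is infeasible. Put
\[
\tilde b_j:=\hat\beta_j+z_j^T(Y-\bx\hat\beta)/N,\qquad \hat\Omega_{j,k}:=z_j^Tz_k/N .
\]
For a matrix, $\|\cdot\|_\infty$ denotes the largest absolute entry. Recall that $N/n\to1$.

\begin{theo}\label{th:simul}
Assume \textup{(A1)}, with $\eps\sim\cN(0,\sigma_\eps^2)$ independent of $x$. Suppose that $\|\beta^0\|_0\le s_0$ with $s_0L=o(\sqrt n)$, and let $1/\log n\le\rho\to0$ be such that $s_0L=o(\rho^2\sqrt n)$. Then
\[
\sqrt N(\tilde b-\beta^0)=W+\Delta,\qquad \|\Delta\|_\infty=\oP(1),
\]
where $W\sim\cN_p(0,\sigma_\eps^2\hat\Omega)$ conditionally on $\bx$ and the auxiliary samples. Without any sparsity assumption on $\Theta$,
\[
\max_j(\hat\Omega_{j,j}-\Theta_{j,j})_+=\oP(1),\qquad \max_j1/\hat\Omega_{j,j}=\OP(1).
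\]
If in addition $\bar w\max_j\|\Theta_j\|_1\to0$, then $\|\hat\Omega-\Theta\|_\infty=\oP(1)$.
\end{theo}
A proof is given in Section \ref{sec:pfsimul}.

Since $\|\Theta_j\|_1\le K\sqrt{s_j+1}$, the additional condition holds if $\max_js_jL=o(n)$ and $\rho$ tends to zero slowly enough. So for designs with bounded spectrum, $\log p$ can be replaced by $\log(ep/n)$ in both sparsity assumptions of \cite[Theorem 2.2]{GBRD14}.

\subsection{Optimality}\label{sec:opt}

Let $\mathcal G(s_0,s_j)$ consist of those laws in $\mathcal P(s_0,s_j)$ under which $(x,y)$ is centered Gaussian and $\sigma_\eps^2:=\EE\eps^2\in[1/2,1]$.

\begin{theo}\label{th:lower}
\textup{(i)} If $\limsup(s_0\wedge s_j)L/\sqrt n>0$, there is no estimator $\hat b_j$ for which
\[
\sqrt n(\hat b_j-\beta_j^0)\big/\bigl(\sigma_\eps\sqrt{\Theta_{j,j}}\bigr)
\]
converges weakly to $\cN(0,1)$ uniformly over $\mathcal G(s_0,s_j)$.

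\textup{(ii)} If $\limsup(s_0\vee s_j)L/n>0$, no estimator satisfies \eqref{lin} uniformly over $\mathcal G(s_0,s_j)$.
\end{theo}
A proof is given in Section \ref{sec:pflower}.

On $\mathcal G(s_0,s_j)$, the expansion \eqref{lin} implies the convergence in (i). Together with Theorem \ref{th:main}, this gives the following characterization.

\begin{corr}
Let $p\ge n$. An estimator satisfying \eqref{lin} uniformly over $\mathcal P(s_0,s_j)$ exists if and only if \eqref{new} holds. The same is true for $\mathcal G(s_0,s_j)$.
\end{corr}

\subsection{Discussion of the assumptions}\label{sec:disc}

Assumption (A1) bounds the largest eigenvalue of $\Sigma$, as is done in \cite{CG17,JM18}. Theorem 2.2 of \cite{GBRD14} needs only a bounded diagonal, and in this respect it is more general. On the other hand, Theorem \ref{th:main} allows any dependence among the coordinates of $x$, and between $x$ and $\eps$, that is compatible with (A1).

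The procedure uses $K$ and $\rho$. The estimator \eqref{est} also has to be told which of the bounds $s_0$ and $s_j$ is the smaller one. We do not know whether this can be avoided in the full range \eqref{new}. The results are asymptotic, and no attempt has been made to optimize the constants for finite samples.

\section{Proofs and materials needed}\label{sec:proofs}

Throughout, $n$ is sufficiently large and $\|h\|_\Sigma^2:=h^T\Sigma h$. In Sections \ref{sec:pfdesign}--\ref{sec:pfsimul} we assume the first two conditions in \eqref{rho}; the third is used only for $\hat a'$. In particular, $s+1\le\sqrt n$ and $\bar L\le n$. Since $p=ne^{L-1}$ and $L\ge1$,
\begin{equation}\label{key}
pe^{-uL}\le ne^{-u}\qquad\text{for all }u\ge1 .
\end{equation}
We call $w\in\R^p$ \emph{admissible} if
\begin{equation}\label{adm}
0<w_k\le\bar w\ \text{ for all }k,\qquad \sum_{k:\,w_k<\bar w}(\bar w/w_k)^2\le\rho n .
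\end{equation}

We use Bernstein's inequality in the following form. If $M$ is a sum of at most $m$ martingale differences whose conditional $\psi_1$-norms are bounded by $C$, then
\[
\PP[|M|>u]\le2\exp\bigl(-c\min(u^2/m,u)\bigr).
\]
This follows by multiplying the conditional bounds on the moment generating functions; see \cite[Sections 2.7--2.8]{Ver18}.

\subsection{Bounds for the design and the initial lasso}\label{sec:pfdesign}

\begin{lemm}\label{lem:re}
Let $\bx$ have $m$ rows that are i.i.d.\ copies of $x^T$. Suppose that either \textup{(a)} $m=n_0$ and $w_k=\lambda$ for all $k$, where $n_0\lambda^2\ge\bar L$, or \textup{(b)} $m=N$ and $w$ is nonrandom and admissible. Then
\[
\eta:=\sup_{h\ne0}\frac{\bigl|\|\bx h\|_2/\sqrt m-\|h\|_\Sigma\bigr|}{\|h\|_\Sigma+\|h\|_w}
\]
satisfies $\EE\eta\le C\rho^{1/4}$.
\end{lemm}

\begin{proof}
The matrix deviation inequality (\cite{LMPV17}, \cite[Theorem 9.1.1]{Ver18}) states the following. If $A$ has $m$ independent isotropic rows with sub-Gaussian norm at most $K'$, then for every $\mathcal T\subseteq\R^p$,
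\[
\EE\sup_{h\in\mathcal T}\bigl|\|Ah\|_2-\sqrt m\|h\|_2\bigr|\le C_0K'^2\,\EE\sup_{h\in\mathcal T}|\zeta^Th|,\qquad \zeta\sim\cN_p(0,I),
\]
with $C_0$ an absolute constant. Applied to $A=\bx\Sigma^{-1/2}$, it gives
\[
\sqrt m\,\EE\eta\le C\,\EE\sup\bigl\{|\xi^Th|:\|h\|_\Sigma+\|h\|_w\le1\bigr\},\qquad \xi\sim\cN_p(0,\Sigma).
\]
For $u>0$ we have
\[
|\xi^Th|\le u\|h\|_w+\|h\|_2\Bigl(\sum_k(|\xi_k|-uw_k)_+^2\Bigr)^{1/2},
\qquad \EE(|\xi_k|-uw_k)_+^2\le Ce^{-cu^2w_k^2}.
\]
Hence $\sqrt m\,\EE\eta\le Cu+C(\sum_ke^{-cu^2w_k^2})^{1/2}$. Take $u=\rho^{1/4}\sqrt m$. By \eqref{key}, the sum is at most $ne^{-c/\sqrt\rho}$ in case (a). In case (b) at most $\rho n$ weights differ from $\bar w$, so the sum is at most $\rho n+ne^{-c/\sqrt\rho}$. In both cases it is at most $C\rho m$.
\end{proof}

The next lemma is a standard lasso bound with a small penalty level; compare \cite{BLT18}.

\begin{lemm}\label{lem:lasso}
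With $\lambda$ as in \eqref{lasso},
\[
\|\hat a-a\|_2=\OP(\lambda\sqrt s)=\oP(1),\qquad \|\hat a-a\|_1=\OP(\lambda s),\qquad \|\hat a'-a'\|_2=\oP(1).
\]
\end{lemm}

\begin{proof}
Let $S$ be the support of $a$. Consider \eqref{lasso} with any $\lambda$ such that $n_0\lambda^2\ge\bar L$ and $(|S|+1)\lambda^2\to0$. Let $\zeta:=\bar g(0)-\hat\Sigma_0a$, which is the average of the centered vectors $g_t(a)$, and put $\Gamma^2:=\sum_k(|\zeta_k|-\lambda/2)_+^2$. Integrating Bernstein's inequality gives
\[
\EE\Gamma^2\le Cpe^{-cn_0\lambda^2}/n_0,
\]
and this tends to zero by \eqref{key}.

Suppose that the objective at $a+h$ is no larger than at $a$. Then
\[
h^T\hat\Sigma_0h\le2\zeta^Th+2\lambda\bigl(2\|h_S\|_1-\|h\|_1\bigr),\qquad 2\zeta^Th\le\lambda\|h\|_1+2\Gamma\|h\|_2 .
\]
Therefore
\[
h^T\hat\Sigma_0h+\lambda\|h\|_1\le r\|h\|_2,\qquad r:=2\Gamma+4\lambda\sqrt{|S|}=\oP(1).
\]
With probability tending to one, $r\le1/(2\sqrt K)$ and $\eta\le1/2$ in Lemma \ref{lem:re}(a). On this event
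\[
\frac{\|h\|_2}{2\sqrt K}\le\frac{\|h\|_\Sigma}2\le\sqrt{r\|h\|_2}+\frac{r\|h\|_2}2 ,
\]
so that $\|h\|_2\le16Kr$ and $\lambda\|h\|_1\le16Kr^2$. In particular a minimizer exists, and it obeys these bounds.

For the $\lambda$ in \eqref{lasso}, the two requirements hold because $L\le\log p\le L+\log n$. Also $\EE\Gamma^2\le Cp^{1-c/\rho}/n_0\le C\lambda^2$, so $r=\OP(\lambda\sqrt s)$. As $|S|\le\lfloor\sqrt n\rfloor$, truncation at most doubles the $\ell_1$- and $\ell_2$-errors. For $a'$ the same argument applies, since $(s_0\vee s_j)\bar L/n_0\to0$ by \eqref{rho}.
\end{proof}

\subsection{The screening bound}

\begin{lemm}\label{lem:screen}
The vector $w$ of Section \ref{sec:screen} is admissible, and
\[
\|\hat a-a\|_w=\OP\Bigl(\frac{sL}{\rho^2n}\Bigr)=\oP(n^{-1/2}).
\]
\end{lemm}

\begin{proof}
If $p>n^2$, then $\log p\le2L$, and Lemma \ref{lem:lasso} gives $\bar w\|\hat a-a\|_1=\OP(sL/(\rho^{3/2}n))$. So let $p\le n^2$. Then $L\le1+\log n$ and $q/\log n\le\gamma_0\le1/\log n$, whence
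\begin{equation}\label{sizes}
\nu_l\ge m_l\ge cn/(\log n)^8,\qquad \max_{l}\frac{|A_l|}{\nu_l}\le\frac{\sqrt n}{\nu_0}+C\rho\to0 .
\end{equation}
The sum in \eqref{adm} is at most
\[
|A_0|/\gamma_0^2+\sum_{l}m_l/\gamma_l^2\le C\sqrt n(\log n)^2+C\rho^4n\le\rho n,
\]
so $w$ is admissible.

Let $\delta:=a-\hat a$, and let $S$ be the support of $a$, so that $|S|\le2s$. We have $\lambda^2\le2/\nu_0$. By Lemma \ref{lem:lasso}, it suffices to fix $M$ and to argue conditionally on the first auxiliary sample, on the event
\begin{equation}\label{event}
\|\delta\|_2^2\le Ms/\nu_0,\qquad \|\delta\|_1\le Ms/\sqrt{\nu_0}.
\end{equation}
Then $\|\delta\|_\Sigma\le1$ for large $n$.

\emph{Step 1: the noiseless recursion.} Define
\[
h_0:=\delta,\qquad h_l:=h_{l-1}-K^{-1}\Pi_l\Sigma h_{l-1}.
\]
The vector $h_l$ is supported on $S\cup A_l$ and agrees with $\delta$ outside $A_l$. Fix $l\ge1$ and write $v:=\Sigma h_{l-1}$. As the eigenvalues of $\Sigma$ are at most $K$,
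\[
\|h_l\|_\Sigma^2\le\|h_{l-1}\|_\Sigma^2-K^{-1}\|v_{A_l}\|_2^2 .
\]
In particular $\|h_l\|_\Sigma\le\|\delta\|_\Sigma$ for all $l$. Moreover,
\[
\|h_{l-1}\|_\Sigma^2=h_{l-1}^Tv\le\sqrt K\,\|h_{l-1}\|_\Sigma\,\|v_{S\cup A_l}\|_2 ,
\]
so $\|v_{A_l}\|_2^2\ge K^{-1}\|h_{l-1}\|_\Sigma^2-\|v_{S\setminus A_l}\|_2^2$. Since $1-K^{-2}\le q^2$, we obtain
\begin{equation}\label{descent}
\|h_l\|_\Sigma^2\le q^2\|h_{l-1}\|_\Sigma^2+\|v_{S\setminus A_l}\|_2^2 .
\end{equation}

\emph{Step 2: the variance of a run.} Condition on everything before stage $l$. This fixes $A_0,\dots,A_{l-1}$ and $h_0,\dots,h_{l-1}$. For one run \eqref{run} put
\[
\xi_i:=a_i-(a-h_i),\qquad \zeta_i:=\bar g_i(a_{i-1})-\Sigma(a-a_{i-1}).
\]
Then $\xi_0=0$, the vector $\xi_i$ is supported on $A_i$, and, because the sets are nested,
\[
\xi_i=\Pi_i(I-\Sigma/K)\xi_{i-1}+K^{-1}\Pi_i\zeta_i,\qquad i<l.
\]
Given the earlier batches, $\zeta_i$ has mean zero. By \eqref{score}, its conditional covariance has operator norm at most $C(1+\|\xi_{i-1}\|_2^2)/\nu_i$. Let $U_i$ be the operator norm of $\EE\xi_i\xi_i^T$. We have $\EE\|\xi_i\|_2^2\le|A_i|U_i$, and $I-\Sigma/K$ has norm at most $q^2$. With \eqref{sizes} this gives
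\[
U_i\le q^4U_{i-1}+C(1+|A_{i-1}|U_{i-1})/\nu_i\le q^2U_{i-1}+C/\nu_i .
\]
As $\nu_i=\nu_{i-1}/q$, it follows that $\nu_iU_i\le q\nu_{i-1}U_{i-1}+C$, and hence $U_i\le C/\nu_i$.

The run returns $v-\Sigma\xi_{l-1}+\zeta_l$. This vector has mean $v$, and each coordinate has variance at most $V_l:=C_1/\nu_l$, where $C_1$ depends only on $K$.

\emph{Step 3: the selection.} The runs at stage $l$ are conditionally independent. Their median can be far from $v_k$ only if at least half of them are. So Chebyshev's inequality gives
\[
\PP\bigl[|\hat v_k-v_k|>z\sqrt{V_l}\bigr]\le(2/z)^{r_l},\qquad z\ge2 .
\]
Since $r_l\ge3$, integration gives $\EE(\hat v_k-v_k)^2\le12V_l$.

Let $H_l$ be the number of $k$ with $|\hat v_k-v_k|>4\sqrt{V_l}$, so that $\EE H_l\le p2^{-r_l}$. Let $\mathcal E$ be the event that $H_l<m_l/2$ for $l=1,\dots,R$. We use $p/n\le e^L$, $L\le e^L$ and $r_l\ge\bar L/2+1/(2\sqrt{\gamma_l})$. By Markov's inequality,
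\[
\PP[\mathcal E^c]\le\sum_{l=1}^R\frac{2p2^{-r_l}}{m_l}\le2\rho^{-4}e^{2L}2^{-L/(2\rho)}\sum_{l=1}^R\gamma_l^{-3}2^{-1/(2\sqrt{\gamma_l})}\to0 .
\]
Indeed, the last sum is bounded because $\gamma_l$ is geometric, and the factor before it is at most $C\rho^{-4}e^{-c/\rho}$.

By \eqref{event} and \eqref{sizes}, the number of $k$ with $|v_k|>\sqrt{V_l}$ is at most
\[
\|v\|_2^2/V_l\le CMs\nu_l/\nu_0\le CM\sqrt n\log n<m_l/2 .
\]
On $\mathcal E$, therefore, fewer than $m_l$ indices have $|\hat v_k|>5\sqrt{V_l}$, and all of them belong to $A_l$. Thus on $\mathcal E$
\[
\|v_{S\setminus A_l}\|_2^2\le Z_l:=50|S|V_l+2\sum_{k\in S}(\hat v_k-v_k)^2,\qquad\text{where }\EE Z_l\le Cs/\nu_l .
\]

\emph{Step 4: summing over the stages.} Let $E_l:=\nu_l\EE[\|h_l\|_\Sigma^21_{\mathcal E}]$. By \eqref{descent} and Step 3, $E_l\le qE_{l-1}+Cs$, and by \eqref{event}, $E_0\le KMs$. Hence $E_l\le C_Ms$, where $C_M$ denotes a constant depending on $K$ and $M$. Outside $A_l$, the vector $\delta$ equals $h_l$ and is supported on $S$. So
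\[
\EE\bigl[\|\delta_{A_l^c}\|_11_{\mathcal E}\bigr]\le C_Ms/\sqrt{\nu_l},\qquad l=0,\dots,R .
\]
By the definition of $w$,
\[
\|\delta\|_w\le\bar w\gamma_0\|\delta\|_1+\bar w\sum_{l=1}^R\gamma_l\|\delta_{A_{l-1}^c}\|_1 .
\]
Consequently
\[
\EE[\|\delta\|_w1_{\mathcal E}]\le\frac{C_M\bar ws}{\sqrt{\nu_R}}\sum_{l=0}^R\sqrt{\gamma_l}\le C_M\frac{sL}{\rho^2n}.\qedhere
\]
\end{proof}

\subsection{The balancing bound}

Define the potential $F(G):=\max_{\|d\|_2\le1}(d^TG-J(d))$. Since $J\ge0$ and $J(0)=0$, we have $F\ge0$ and $F(0)=0$. The first lemma is deterministic.

\begin{lemm}\label{lem:step}
Let $G,g\in\R^p$ and $d=d(G)$. If $\|d\|_2<1$, then $|G_k|\le2B_k$ for all $k$. In all cases,
\[
F(G+g)-F(G)\le d^Tg+256\sum_{k=1}^p\Bigl(\rho d_k^2+\frac1{\rho B_k^2}\Bigr)(g_k^2+|g_k|^3)\,1\{|G_k|\vee|g_k|>B_k/2\}.
\]
\end{lemm}

\begin{proof}
Write $J_k(u)=B_k|u|+f_k(u)$. The function $f_k$ is even and twice continuously differentiable, with
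\[
|f_k'|\le B_k,\qquad f_k''(u)=\frac1{\rho\,(|u|+1/(\rho B_k))^2}.
\]
So $J$ is strictly convex and $d(G)$ is unique. The KKT conditions read
\[
G=\kappa+\mu d,\qquad \kappa_k\in\partial J_k(d_k),\qquad \mu\ge0,\qquad \mu(1-\|d\|_2)=0 .
\]
As $|\kappa_k|\le2B_k$, the first claim follows. They also show that $d_k\neq0$ implies $|G_k|\ge B_k$.

Let $d^+:=d(G+g)$. We have $\mu(d^+-d)^Td\le0$, and therefore
\[
F(G+g)-F(G)-d^Tg\le\sum_k\bigl[(d_k^+-d_k)(g_k+\kappa_k)-J_k(d_k^+)+J_k(d_k)\bigr].
\]
If $|G_k|\vee|g_k|\le B_k/2$, then $d_k=0$ and $\kappa_k=G_k$. The $k$th term is then at most $B_k|d_k^+|-J_k(d_k^+)\le0$.

For any other $k$, put $u:=d_k^+-d_k\in[-2,2]$ and $\alpha:=|d_k|+1/(\rho B_k)$. By convexity of $B_k|\cdot|$, the $k$th term is at most $g_ku-D(u)$, where
\[
D(u):=f_k(d_k+u)-f_k(d_k)-f_k'(d_k)u .
\]
The formula for $f_k''$ gives $D(u)\ge u^2/(8\rho\alpha^2)$ for $|u|\le\alpha$. By convexity, $D(u)\ge|u|/(8\rho\alpha)$ for $|u|\ge\alpha$. If $8\rho\alpha|g_k|\le1$, it follows that $g_ku-D(u)\le2\rho\alpha^2g_k^2$. Otherwise,
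\[
g_ku-D(u)\le2|g_k|\le128\rho^2\alpha^2|g_k|^3 .
\]
It remains to note that $\rho\le1$ and $\rho\alpha^2\le2\rho d_k^2+2/(\rho B_k^2)$.
\end{proof}

\begin{lemm}\label{lem:bal}
Condition on the auxiliary samples. Suppose that $w$ is admissible and that $\delta':=a'-\hat a'$ satisfies $\|\delta'\|_2\le1$. Then in \eqref{rec}
\[
\frac1N\sum_{t=1}^N\EE\|d_t\|_2^2\le C(\|\delta'\|_2^2+\rho),\qquad \EE(N-T)\le1+CN(\|\delta'\|_2^2+\rho).
\]
\end{lemm}

\begin{proof}
By \eqref{score}, given the past, the increment $G_t-G_{t-1}$ has mean $\Sigma(\delta'-d_t)$, and its coordinates have $\psi_1$-norm at most $C$. Put $\bar B:=n\bar w=\sqrt{n\bar L}$, so that $\bar B\ge\bar L$. Let $H_t$ be the number of $k$ with $|G_{t,k}|>\bar B/2$.

We first bound $\EE H_t$. The vector $G_t$ is the sum of a martingale and of the drift $\sum_{i\le t}\Sigma(\delta'-d_i)$. The drift has Euclidean norm at most $2Kn$, so at most $64K^2n/\bar L$ of its coordinates exceed $\bar B/4$ in absolute value. By Bernstein's inequality, each coordinate of the martingale exceeds $\bar B/4$ in absolute value with probability at most $2e^{-c\bar L}$. Using \eqref{key} and $1/\bar L\le\rho$, we get
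\[
\EE H_t\le Cn/\bar L+2pe^{-c\bar L}\le C\rho n .
\]

Now apply Lemma \ref{lem:step} with $G=G_{t-1}$ and $g=G_t-G_{t-1}$, and take expectations given the past. The terms with $\rho d_k^2$ contribute at most $C\rho$, since $\|d_t\|_2\le1$. Among the terms with $1/(\rho B_k^2)$, we bound the indicator by one when $w_k<\bar w$, and use $\sum_{k:w_k<\bar w}B_k^{-2}\le\rho n/\bar B^2$ from \eqref{adm}. When $w_k=\bar w$, the conditional expectation of $(g_k^2+|g_k|^3)$ times the indicator is at most
\[
C\,1\{|G_{t-1,k}|>\bar B/2\}+Ce^{-c\bar B}.
\]
Altogether,
\begin{align*}
\EE F(G_t)-\EE F(G_{t-1})&\le\EE d_t^T\Sigma(\delta'-d_t)+C\rho+\frac{C}{\rho n\bar L}\bigl(\rho n+\EE H_{t-1}+pe^{-c\bar L}\bigr)\\
&\le\tfrac12\|\delta'\|_\Sigma^2-\tfrac12\EE\|d_t\|_\Sigma^2+C\rho .
\end{align*}
Summing over $t$ and using $F(G_N)\ge0=F(G_0)$ proves the first claim.

If $T<t<N$, then $|G_{t,k}|>2B_k$ for some $k$, so $\|d_{t+1}\|_2=1$ by Lemma \ref{lem:step}. Hence $N-T\le1+\sum_t\|d_t\|_2^2$, which gives the second claim.
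\end{proof}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:ci}}\label{sec:pfmain}

Substitute $y_t=x_t^T\beta^0+\eps_t$ in \eqref{est}. If $a=\beta^0$, the $t$th summand minus $\beta_j^0$ equals
\[
\Theta_j^Tx_t\eps_t+(\hat\beta-\beta^0)^Tg_t^\theta(\theta_t)+(\theta_t-\Theta_j)^Tg_t^\beta(\beta^0).
\]
If $a=\Theta_j$, it equals
\[
\Theta_j^Tx_t\eps_t+(\hat\theta-\Theta_j)^Tg_t^\beta(\beta_t)+(\beta_t-\beta^0)^Tg_t^\theta(\Theta_j).
\]
In both cases, with $\delta'=a'-\hat a'$,
\[
T(\hat b_j-\beta_j^0)=\underbrace{\sum_{t\le T}\Theta_j^Tx_t\eps_t}_{I}+\underbrace{(\hat a-a)^TG_T}_{II}+\underbrace{\sum_{t\le T}(d_t-\delta')^Tg_t(a)}_{III}.
\]
Lemma \ref{lem:lasso} gives $\|\delta'\|_2=\oP(1)$, and $w$ is admissible by Lemma \ref{lem:screen}. So Lemma \ref{lem:bal} yields $n-T=\oP(n)$.

The summands of $I$ are i.i.d.\ and centered, with bounded variance. For fixed $\tau>0$, Kolmogorov's inequality shows that $\max_{m\ge(1-\tau)n}|\sum_{m<t\le n}\Theta_j^Tx_t\eps_t|$ exceeds $\tau^{1/4}\sqrt n$ with probability at most $C\sqrt\tau$. As $\tau$ is arbitrary,
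\[
I=\sum_{t=1}^n\Theta_j^Tx_t\eps_t+\oP(\sqrt n).
\]

By the definition of $T$ and Lemma \ref{lem:screen},
\[
|II|\le2n\|\hat a-a\|_w=\oP(\sqrt n).
\]

For $III$, condition on the auxiliary samples, on the event $\|\delta'\|_2\le1$. The vector $d_t$ is determined by the first $t-1$ observations, and $\EE g_t(a)=0$. So the partial sums of $III$ form a martingale. Although $T$ is not a stopping time, Doob's maximal inequality applies. With \eqref{score} and Lemma \ref{lem:bal}, it gives
\[
\EE\,III^2\le C\sum_{t=1}^N\EE\|d_t-\delta'\|_2^2\le CN(\|\delta'\|_2^2+\rho).
\]
Thus $III=\oP(\sqrt n)$. Since $n/T=1+\oP(1)$, the theorem follows.

For the corollary, $\Theta_j^Tx\eps$ has bounded third moment, so Lyapunov's theorem applies along every sequence of laws with $\sigma_j\ge\sigma_*$. Both $\hat\beta$ and $\hat\theta$ are $\ell_2$-consistent and independent of the main sample. By (A1) and H\"older's inequality, given $(\hat\beta,\hat\theta)$ the statistic $\hat\sigma_j^2$ has mean $\sigma_j^2+\oP(1)$ and variance $\OP(1/N)$. Slutsky's lemma completes the proof. \qed

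\subsection{Proof of Theorem \ref{th:simul}}\label{sec:pfsimul}

The vector $w$ is admissible and independent of $\bx$. So the quantity $\eta$ of Lemma \ref{lem:re}(b) is $\oP(1)$. We work on the event $\eta(1+\sqrt K)\le1$. Put $r_j:=\sqrt{\Theta_{j,j}}/(1-\eta)$, so that $r_j\eta\le1$. For all $j$ and all $h\in\R^p$,
\[
e_j^Th\le\sqrt{\Theta_{j,j}}\,\|h\|_\Sigma\le r_j\bigl(\|\bx h\|_2/\sqrt N+\eta\|h\|_w\bigr)\le r_j\|\bx h\|_2/\sqrt N+\|h\|_w .
\]
The right-hand side is the support function of the compact convex set
\[
\bigl\{\bx^Tz/N+v:\ \|z\|_2\le r_j\sqrt N,\ |v_k|\le w_k\text{ for all }k\bigr\}.
\]
This set therefore contains $e_j$. Hence all $p$ programs \eqref{prog} are feasible, and
\[
\hat\Omega_{j,j}\le\Theta_{j,j}/(1-\eta)^2 .
\]
The $j$th constraint gives $1-\bar w\le\hat\Omega_{j,j}^{1/2}\|X_j\|_2/\sqrt N$. Lemma \ref{lem:re} with $h=e_j$ shows that $\max_j\|X_j\|_2/\sqrt N\le C$. This proves the two assertions about $\hat\Omega_{j,j}$.

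Define $W_j:=z_j^T(Y-\bx\beta^0)/\sqrt N$. The $z_j$ are functions of $\bx$ and the auxiliary samples, so $W$ has the stated conditional law. The remainder is
\[
\Delta_j=\sqrt N\,(e_j-\bx^Tz_j/N)^T(\hat\beta-\beta^0).
\]
By the constraints and Lemma \ref{lem:screen}, $\|\Delta\|_\infty\le\sqrt N\|\hat\beta-\beta^0\|_w=\oP(1)$.

Under the additional condition, $\max_j\|\Theta_j\|_w\to0$. Lemma \ref{lem:re} with $h=\Theta_j\pm\Theta_k$ and polarization give
\[
(\bx\Theta_j)^T(\bx\Theta_k)/N=\Theta_{j,k}+\oP(1)\qquad\text{uniformly in }j,k .
\]
The constraints imply $z_j^T\bx\Theta_j/N\ge\Theta_{j,j}-\|\Theta_j\|_w$. Hence, uniformly in $j$,
\[
\|z_j-\bx\Theta_j\|_2^2/N\le\hat\Omega_{j,j}-\Theta_{j,j}+2\|\Theta_j\|_w+\oP(1)\le\oP(1).
\]
The last two displays and the Cauchy--Schwarz inequality give $\|\hat\Omega-\Theta\|_\infty=\oP(1)$. \qed

\subsection{Proof of Theorem \ref{th:lower}}\label{sec:pflower}

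Take $j=1$ and write $x=(D,Z)$, with $Z\sim\cN_{p-1}(0,I)$ in all the models below. Given $r$ and $\kappa$, let $\pi$ be the uniform distribution on those vectors of $\R^{p-1}$ that have $r$ entries equal to $\sqrt{\kappa/r}$ and all others zero. In every model used, the spectrum of $\Sigma$ lies in $[0.9,1.1]$ and $\sigma_\eps^2\in[1/2,1]$, so that (A1) holds. In each part we suppose that an estimator $\hat b_1$ with the stated property exists, and pass to subsequences without changing notation.

\emph{Part} (i). We may assume that $(s_0\wedge s_1)L\ge c_0\sqrt n$ for some $c_0\in(0,1]$. For $h\in\R$, let $P^h$ be the law under which $(D,y)$ is standard bivariate normal with correlation $h/\sqrt n$ and is independent of $Z$. Here $\Sigma=I$, $\beta^0=(h/\sqrt n)e_1$ and $\sigma_\eps^2=1-h^2/n$. This family is locally asymptotically normal: under $P^0$ the log-likelihood ratio of the sample is
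\[
hS_n-h^2/2+\oP(1),\qquad S_n:=n^{-1/2}\sum_{t=1}^nD_ty_t .
\]

We first recall the argument of the convolution theorem \cite[Chapter 8]{vdV98}. Along a subsequence, $(\sqrt n\,\hat b_1,S_n)$ converges weakly under $P^0$ to some $(B,S)$. Under $P^h$, the limit of $\sqrt n\,\hat b_1$ is $\cN(h,1)$. So Le Cam's third lemma gives
\[
\EE\exp(iuB+hS-h^2/2)=\exp(iuh-u^2/2),\qquad u,h\in\R .
\]
Both sides are entire in $h$. Taking $h=-iu$ yields $\EE e^{iu(B-S)}=1$. Thus
\begin{equation}\label{conv}
\sqrt n\,\hat b_1-S_n\to0\quad\text{in $P^0$-probability.}
\end{equation}

Now put $h:=c_0/4$, $\kappa:=h/\sqrt n$ and $r:=\lceil c_0\sqrt n/L\rceil$. Then $r\le s_0\wedge s_1$ and $r\le2\sqrt n$. For $v$ in the support of $\pi$, define $Q_v$ by
\[
D=v^TZ+\sqrt{1-\kappa}\,\xi_1,\qquad y=v^TZ+\sqrt{1-\kappa}\,\xi_2 ,
\]
where $\xi_1$ and $\xi_2$ are standard normal, independent of each other and of $Z$. In this model $\beta^0=(0,v)$, $\Theta_1=(1,-v)/(1-\kappa)$ and $\sigma_\eps^2\Theta_{1,1}=1$. So $Q_v\in\mathcal G(s_0,s_1)$. The pair $(D,y)$ has the same law under $Q_v$ as under $P^h$.

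Let $Q$ be the $\pi$-mixture of the laws of the sample under $Q_v$. We show that $Q$ is contiguous to the law of the sample under $P^h$. In both models $D-y$ has the same law and is independent of $(U,Z)$, where $U:=(D+y)/\sqrt{2+2\kappa}$. The covariance of $(U,Z)$ is $I$ under $P^h$, and $I+M_v$ under $Q_v$, with
\[
M_v:=\sqrt{\frac2{1+\kappa}}\begin{pmatrix}0&v^T\\v&0\end{pmatrix}.
\]
A Gaussian integral gives, for one observation,
\[
\int\frac{dQ_v}{dP^h}\frac{dQ_{v'}}{dP^h}\,dP^h=\det(I-M_vM_{v'})^{-1/2}=\Bigl(1-\frac{2v^Tv'}{1+\kappa}\Bigr)^{-1}\le\exp(4v^Tv').
\]
For independent $v,v'\sim\pi$ we have $v^Tv'=\kappa H/r$, where $H$ is the size of the intersection of their supports. The moment generating function of the hypergeometric variable $H$ is at most that of a binomial variable with parameters $r$ and $r/(p-1)$ \cite[Theorem 4]{Hoe63}. Moreover $4n\kappa/r\le L$. So the second moment of the likelihood ratio of $Q$ is at most
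\[
\EE e^{LH}\le\exp\Bigl(\frac{r^2e^L}{p-1}\Bigr)\le\exp\Bigl(\frac{4ep}{p-1}\Bigr)\le e^{8e}.
\]
Hence $Q$ is contiguous to the law under $P^h$, and thereby to the law under $P^0$.

It follows that \eqref{conv} holds under $Q$. The statistic $S_n$ depends only on the pairs $(D_t,y_t)$, so its limit under $Q$ is $\cN(h,1)$. Thus $\sqrt n\,\hat b_1$ has the limit $\cN(h,1)$ under $Q$. But $\beta_1^0=0$ and $\sigma_\eps^2\Theta_{1,1}=1$ under every $Q_v$, so uniform convergence forces the limit $\cN(0,1)$. This is a contradiction.

\emph{Part} (ii). We may assume that $(s_0\vee s_1)L\ge c_0n$ for some $c_0\in(0,1]$. Put $c_1:=c_0/100$, $\kappa:=c_1/4$ and $r:=\lceil c_1n/L\rceil$. Then $r\le s_0\vee s_1$ and $r\le n/50$.

Let $v\sim\pi$ and $U=v^TZ+\xi$, where $\xi$ and a further variable $V$ are standard normal, and $v,Z,\xi,V$ are independent. If $s_0\ge s_1$, take $(D,y)=(V,U)$; then $\beta^0=(0,v)$ and $\Theta_1=e_1$. Otherwise take $(D,y)=(U,V)$; then $\beta^0=0$ and $\Theta_1=(1,-v)$. In both cases the law given $v$ lies in $\mathcal G(s_0,s_1)$, with $\beta^0_1=0$ and $\Theta_1^Tx\eps=V\xi$. Writing $\mathbf Z,\mathbf U,\mathbf V$ for the data, \eqref{lin} becomes
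\[
\sqrt n\,\hat b_1=\mathbf V^T(\mathbf U-\mathbf Zv)/\sqrt n+\oP(1).
\]
Draw $v'$ from the posterior distribution of $v$ given $(\mathbf Z,\mathbf U)$, using fresh randomness. Replacing $v$ by $v'$ does not change the joint law with the data. So the display also holds with $v'$, and $\mathbf V^T\mathbf Z(v-v')=\oP(\sqrt n)$. As $\mathbf V$ is standard normal and independent of $(\mathbf Z,v,v')$, this means that $\|\mathbf Z(v-v')\|_2^2=\oP(n)$. In particular, the event
\[
\mathcal F:=\bigl\{\|\mathbf Z(v-v')\|_2^2\le\kappa n/4\bigr\}
\]
has probability tending to one.

Compare this with the product of the laws of $v$ and of $(\mathbf Z,v')$. Under the product measure, $v$, $v'$ and $\mathbf Z$ are independent and $v,v'\sim\pi$. The two supports share at least $r/2$ indices with probability at most
\[
\bigl(4r/(p-1)\bigr)^{r/2}\le e^{-rL/2}\le e^{-c_1n/2}.
\]
Otherwise $\|v-v'\|_2^2>\kappa$, and $\mathcal F$ requires a $\chi^2_n$ variable to be at most $n/4$. That has probability at most $e^{-0.3n}$. So $\mathcal F$ has product measure at most $2e^{-c_1n/2}$.

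By data processing, the mutual information between $v$ and $(\mathbf Z,v')$ is at most that between $v$ and $(\mathbf Z,\mathbf U)$. The latter is at most $\EE\|\mathbf Zv\|_2^2/2=\kappa n/2$. Fano's inequality now gives
\[
\PP[\mathcal F]\le\frac{\kappa n/2+\log2}{c_1n/2-\log2}\to\frac14 ,
\]
which is a contradiction. \qed

\begin{thebibliography}{99}\small

\bibitem{BS20} Bansal, N. and Spencer, J. H. (2020). On-line balancing of random inputs. \emph{Random Structures Algorithms} \textbf{57}.

\bibitem{BLT18} Bellec, P. C., Lecu\'e, G. and Tsybakov, A. B. (2018). Slope meets Lasso: Improved oracle bounds and optimality. \emph{Ann. Statist.} \textbf{46}.

\bibitem{BZ22} Bellec, P. C. and Zhang, C.-H. (2022). De-biasing the lasso with degrees-of-freedom adjustment. \emph{Bernoulli} \textbf{28}. arXiv:1902.08885.

\bibitem{Bla56} Blackwell, D. (1956). An analog of the minimax theorem for vector payoffs. \emph{Pacific J. Math.} \textbf{6}.

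\bibitem{BCNZ} Bradic, J., Chernozhukov, V., Newey, W. K. and Zhu, Y. (2019, revised 2025). Minimax semiparametric learning with approximate sparsity. arXiv:1912.12213.

\bibitem{BFZ22} Bradic, J., Fan, J. and Zhu, Y. (2022). Testability of high-dimensional linear models with nonsparse structures. \emph{Ann. Statist.} \textbf{50}.

\bibitem{BWZ19} Bradic, J., Wager, S. and Zhu, Y. (2019). Sparsity double robust inference of average treatment effects. arXiv:1905.00744.

\bibitem{BG15} B\"uhlmann, P. and van de Geer, S. (2015). High-dimensional inference in misspecified linear models. \emph{Electron. J. Stat.} \textbf{9}.

\bibitem{CG17} Cai, T. T. and Guo, Z. (2017). Confidence intervals for high-dimensional linear regression: Minimax rates and adaptivity. \emph{Ann. Statist.} \textbf{45}.

\bibitem{CNS22} Chernozhukov, V., Newey, W. K. and Singh, R. (2022). Automatic debiased machine learning of causal and structural effects. \emph{Econometrica} \textbf{90}.

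\bibitem{CST26} Chetverikov, D., S{\o}rensen, J. R.-V. and Tsyvinski, A. (2026). Triple/double-debiased lasso. arXiv:2603.20134.

\bibitem{CCT17} Collier, O., Comminges, L. and Tsybakov, A. B. (2017). Minimax estimation of linear and quadratic functionals on sparsity classes. \emph{Ann. Statist.} \textbf{45}.

\bibitem{DMST18} Deshpande, Y., Mackey, L., Syrgkanis, V. and Taddy, M. (2018). Accurate inference for adaptive linear models. In \emph{Proc. ICML}.

\bibitem{DTDS12} Donoho, D. L., Tsaig, Y., Drori, I. and Starck, J.-L. (2012). Sparse solution of underdetermined systems of linear equations by stagewise orthogonal matching pursuit. \emph{IEEE Trans. Inform. Theory} \textbf{58}.

\bibitem{Hoe63} Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} \textbf{58}.

\bibitem{JM14} Javanmard, A. and Montanari, A. (2014). Confidence intervals and hypothesis testing for high-dimensional regression. \emph{J. Mach. Learn. Res.} \textbf{15}.

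\bibitem{JM18} Javanmard, A. and Montanari, A. (2018). Debiasing the lasso: Optimal sample size for Gaussian designs. \emph{Ann. Statist.} \textbf{46}.

\bibitem{LT25} Liang, L. and Tan, Z. (2025). Debiased prediction inference with non-sparse loadings in misspecified high-dimensional regression models. arXiv:2507.10944.

\bibitem{LMPV17} Liaw, C., Mehrabian, A., Plan, Y. and Vershynin, R. (2017). A simple tool for bounding the deviation of random matrices on geometric sets. In \emph{Geometric Aspects of Functional Analysis}. Springer.

\bibitem{LWW} Liu, L., Wang, X. and Wang, Y. (2023). Root-n consistent semiparametric learning with high-dimensional nuisance parameters under minimal sparsity. arXiv:2305.04174.

\bibitem{Nes09} Nesterov, Y. (2009). Primal-dual subgradient methods for convex problems. \emph{Math. Program.} \textbf{120}.

\bibitem{NR18} Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

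\bibitem{Spe85} Spencer, J. (1985). Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} \textbf{289}.

\bibitem{GBRD14} van de Geer, S., B\"uhlmann, P., Ritov, Y. and Dezeure, R. (2014). On asymptotically optimal confidence regions and tests for high-dimensional models. \emph{Ann. Statist.} \textbf{42} 1166--1202.

\bibitem{vdV98} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge Univ. Press.

\bibitem{Ver18} Vershynin, R. (2018). \emph{High-Dimensional Probability}. Cambridge Univ. Press.

\bibitem{VTS05} Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. In \emph{Proc. AISTATS}.

\bibitem{XH26} Xie, J. and Huang, D. (2026). Linear functional testing with general loadings in sparse regression: Separation rates and computational barriers. arXiv:2605.21360.

\bibitem{ZZ14} Zhang, C.-H. and Zhang, S. S. (2014). Confidence intervals for low dimensional parameters in high dimensional linear models. \emph{J. R. Stat. Soc. Ser. B} \textbf{76} 217--242.

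\end{thebibliography}
\end{document}
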